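\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\PP}{\mathsf{P}^{+}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\DB}{\mathsf{D}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title[Friends-and-strangers graphs beyond stars, paths, and cycles]{The complexity of friends-and-strangers graphs beyond stars, paths, and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The components of the friends-and-strangers graph $\FS(X,Y)$ have an efficient description, valid for every $X$, when $Y$ is a star, a path, or a cycle. We show that among subgraph-closed families there are essentially no other examples. If $Y$ ranges over a class closed under taking subgraphs, then deciding whether two configurations lie in the same component is coNP-hard, unless every connected member of the class is a cycle or is within boundedly many vertices of a star or a path. The problem is already PSPACE-complete when $Y$ is a path with one extra leaf, a double star, or a subdivided star. For each of these trees there are also components of exponential diameter, which answers a question of Akella and Li.
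\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
All graphs in this paper are finite and simple. We study the following construction of Defant and Kravitz.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be graphs on $n$ vertices. A \emph{configuration} is a bijection $\sigma\colon V(X)\to V(Y)$. A \emph{friendly swap} exchanges the values of $\sigma$ on an edge $\{u,v\}$ of $X$ for which $\{\sigma(u),\sigma(v)\}$ is an edge of $Y$. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the configurations as vertices and the friendly swaps as edges.
\end{definition}

We regard the vertices of $X$ as positions and those of $Y$ as people, who are \emph{friends} if adjacent and \emph{strangers} otherwise. We write $\sigma\sim\tau$ if $\sigma$ and $\tau$ lie in the same component of $\FS(X,Y)$.

Part of the literature concerns random graphs and minimum degree conditions (see \cite{ADK,BCGM,Kr,Ma}). The oldest line of work instead fixes $Y$ and asks for a description of $\FS(X,Y)$ for every $X$. For a star, this is the theory of sliding puzzles of Wilson \cite{Wi} and of Kornhauser, Miller, and Spirakis \cite{KMS}. Defant and Kravitz \cite{DK} described the components for paths and cycles. Brunck and Kwan \cite{BK} did so for book graphs, and Zhu \cite{Zhu} characterized connectedness for all complete multipartite graphs. For spiders and lollipops there are results on connectedness \cite{DDLW,Lee,WC}. It is natural to ask for which graphs $Y$ a description of all the components can exist. Any usable description should solve the following problem efficiently.

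\begin{definition}
For a class $\cC$ of graphs, $\Reach(\cC)$ is the problem of deciding whether $\sigma\sim\tau$, given $Y\in\cC$, an arbitrary graph $X$ of the same order, and two configurations $\sigma,\tau$.
\end{definition}

Yang and Zhang \cite{YZ} proved that this problem is PSPACE-complete for planar graphs of maximum degree $3$. Bil\`o, Leucci, and Martinelli \cite{BLM} proved PSPACE-hardness for a colored version in which the permitted swaps form a path on four colors, with no restriction on the number of tokens of each color. To our knowledge, no hardness result was known for trees. Similarly, Jeong \cite{Je} found components of exponential diameter, but Akella and Li \cite{AL} asked whether all components have polynomial diameter when one of the two graphs is a tree.

Our obstructions are the following trees.
\begin{itemize}
\item $\PP_k$ is the path on $2k+1$ vertices with one leaf attached to its middle vertex.
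\item The \emph{subdivided star} $\Sp_k$ is obtained from $K_{1,k}$ by subdividing every edge once.
\item The \emph{double broom} $\DB_{k,\ell}$ is a path with $\ell$ edges and $k$ leaves attached to each end. For $\ell=1$ it is a \emph{double star}.
\item The \emph{broom} $\Br_k$ is a path on $k$ vertices with $k$ leaves attached to one end.
\end{itemize}

\begin{definition}
A connected graph on $n$ vertices is a \emph{$K$-near-star} if some vertex is adjacent to at least $n-K$ leaves. It is a \emph{$K$-near-path} if it contains a path on at least $n-K$ vertices whose edges are cut-edges and whose vertices have degree $2$.
\end{definition}

In the language of \cite{Zhu}, a near-path is a single bridge together with boundedly many other vertices.

\begin{theorem}\label{thm_main}
Let $\cC$ be a class of graphs closed under taking subgraphs.
\begin{enumerate}
\item If $\cC$ contains every $\PP_k$, or every $\Sp_k$, or every $\DB_{k,\ell}$ for some fixed $\ell$, then $\Reach(\cC)$ is PSPACE-complete.
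\item If $\cC$ contains every $\Br_k$, then $\Reach(\cC)$ is coNP-hard.
\item In all other cases there is a constant $K$ such that every connected graph in $\cC$ is a cycle, a $K$-near-star, or a $K$-near-path.
\end{enumerate}
Moreover, for each fixed $K$ the problem can be solved in polynomial time for graphs whose components are paths, cycles, or $K$-near-stars.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the cases treated by Wilson and by Defant and Kravitz are the only tractable subgraph-closed ones, up to boundedly many vertices. We do not determine the complexity for near-paths other than paths; see Section~\ref{sec_conclusion}. Parts (1) and (2) come from the next two theorems. The first also answers the question of Akella and Li negatively, even for trees with three leaves and for trees of diameter three.

\begin{theorem}\label{thm_pspace}
The problem $\Reach$ is PSPACE-complete for each of the classes $\{\PP_k\}_{k\ge1}$, $\{\Sp_k\}_{k\ge1}$, and $\{\DB_{k,\ell}\}_{k\ge1}$ with $\ell$ fixed. There is also a constant $c>0$ with the following property. If $k$ is large and $Y$ is $\PP_k$, $\Sp_k$, or $\DB_{k,1}$, then for some $X$ the graph $\FS(X,Y)$ has a component of diameter at least $2^{ck}$.
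\end{theorem}

\begin{theorem}\label{thm_broom}
The problem $\Reach(\{\Br_k\}_{k\ge1})$ is coNP-hard.
\end{theorem}

In several natural settings we obtain a complete dichotomy. The \emph{chair} is $K_{1,3}$ with one edge subdivided.

\begin{corollary}\label{cor_dichotomy}
In each case below, $\Reach(\cC)$ is solvable in polynomial time if the stated condition holds, and it is PSPACE-complete otherwise.
\begin{enumerate}
\item $\cC$ is closed under taking subgraphs and omits some path. The condition is that, for some $K$, all its connected members are $K$-near-stars.
\item $\cC$ consists of the subdivisions of a connected graph $H$. The condition is that $H$ is a path or a cycle.
\item $\cC$ consists of the graphs with no subgraph isomorphic to a connected graph $H$. The condition is that $H$ is a subgraph of the chair.
\end{enumerate}
\end{corollary}

The most delicate case is $\PP_k$, where all the computation must pass through a single leaf. Our construction is built around the exceptional tree $T_6=\PP_2$ of \cite{Zhu}, for which Zhu found by computer that $\FS(T_6,K_{3,3})$ has six components. We identify the invariant behind this exception and use it to stop the construction from mixing.

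Section~\ref{sec_prelim} sets up the problem from which we reduce. Sections~\ref{sec_path}, \ref{sec_double}, and \ref{sec_spider} prove Theorem~\ref{thm_pspace}, and Section~\ref{sec_broom} proves Theorem~\ref{thm_broom}. We deduce Theorem~\ref{thm_main} and Corollary~\ref{cor_dichotomy} in Section~\ref{sec_main}, and we end with open questions in Section~\ref{sec_conclusion}.

\section{Preliminaries}\label{sec_prelim}
Inversion of bijections gives $\FS(X,Y)\cong\FS(Y,X)$, so the restricted graph may describe either the friendships or the positions. The problem $\Reach(\cC)$ lies in PSPACE by Savitch's theorem. We use three further facts.

\begin{lemma}\label{lem_induced}
Let $Y'$ be an induced subgraph of $Y$, let $X'$ have the same order as $Y'$, and let $X$ be $X'$ padded with isolated vertices to the order of $Y$. Then $\FS(X',Y')$ is isomorphic to a union of components of $\FS(X,Y)$.
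\end{lemma}
\begin{proof}
Put the extra people on the isolated vertices, where they never move.
\end{proof}

\begin{lemma}[\cite{DK}]\label{lem_path}
Suppose the positions form a path. Given a configuration, let $\prec$ be the partial order generated by the relations $u\prec v$ for strangers $u,v$ with $u$ to the left of $v$. The component of this configuration is the set of linear extensions of $\prec$.
\end{lemma}

\begin{theorem}[\cite{Wi}]\label{thm_wilson}
Let $G$ be a biconnected non-bipartite graph on $n$ vertices that is neither a cycle nor the exceptional graph $\theta_0$, which has seven vertices. Then $\FS(G,K_{1,n-1})$ is connected.
\end{theorem}

\begin{definition}
A \emph{guarded system} on $m$ bits specifies, for each $j\in[m]$, a set $I_j\subset[m]\setminus\{j\}$ with $1\le|I_j|\le4$ and a set $\cF_j$ of assignments to the bits in $I_j$. We call these assignments \emph{terms} and view each as a conjunction of literals $\xi_i=\beta$. Terms belonging to different bits are regarded as distinct. In a state $\xi\in\{0,1\}^m$, bit $j$ may be \emph{flipped} if and only if some term in $\cF_j$ is true.
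\end{definition}

At most one term in $\cF_j$ is true in any state, and flipping bit $j$ does not change which one it is.

\begin{lemma}\label{lem_guarded}
It is PSPACE-hard to decide whether one state of a guarded system can be reached from another. For each $h$, some guarded system on $2h$ bits has two mutually reachable states that are at least $2^h-1$ flips apart.
\end{lemma}
\begin{proof}
Consider a cubic graph with edge weights in $\{1,2\}$, and call an orientation legal if every vertex has incoming weight at least $2$. Hearn and Demaine \cite{HD} proved that it is PSPACE-complete to decide whether two legal orientations are joined by single edge reversals through legal orientations. Use one bit per edge. An edge can be reversed exactly when both of its ends receive weight at least $2$ from the other edges. This condition involves at most four other bits.

For the second statement, take bits $x_1,\dots,x_h,y_1,\dots,y_h$. Allow $y_i$ to flip when $(y_{i-1},x_i,y_{i+1})=(1,0,0)$, and allow $x_i$ to flip when $(y_{i-2},x_{i-1},y_i)=(1,1,0)$. Conditions with indices outside $[h]$ are omitted. In every state reachable from $0$, if $y_i=1$, then $y_1=\dots=y_i=1$ and $x_1=\dots=x_i=0$. Hence, for $i>1$, the bit $x_i$ flips only when $x_{i-1}=1$ and $x_1=\dots=x_{i-2}=0$. Conversely, any such flip can be made from a state with $y=0$ by raising $y_1,\dots,y_{i-2}$ and lowering them afterwards. These flips and the flips of $x_1$ are the steps of the reflected Gray code, and they make $\{0,1\}^h$ into a path with an end at $0$.
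\end{proof}

\begin{definition}
A pair $(X,Y)$ with configurations $\sigma_\xi$, for $\xi\in\{0,1\}^m$, \emph{simulates} a guarded system if the following hold.
\begin{enumerate}
\item[(i)] If $\eta$ is obtained from $\xi$ by a flip, then $\sigma_\xi\sim\sigma_\eta$.
\item[(ii)] If $N$ friendly swaps lead from $\sigma_\xi$ to $\sigma_\eta$, then at most $N$ flips lead from $\xi$ to $\eta$.
\end{enumerate}
\end{definition}

Each simulation below has $O(m)$ vertices, and its graphs and each $\sigma_\xi$ can be computed in polynomial time.

\section{Reachability for a path with one extra leaf}\label{sec_path}
\begin{proposition}\label{prop_path}
Every guarded system on $m$ bits has a simulation in which the graph of positions is a path on $O(m)$ vertices with one extra leaf.
\end{proposition}

Call the extra leaf the \emph{siding} and its neighbor the \emph{center}. The path has a left arm with $L$ vertices and a right arm with $R$ vertices. A configuration consists of a word, read along the path, and a person on the siding.

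A \emph{room} is a class of configurations connected by swaps that avoid the siding. By Lemma~\ref{lem_path}, a room consists of the linear extensions of a partial order $\prec$. If $u\prec v$, we say that $v$ is \emph{above} $u$ and $u$ is \emph{below} $v$. An \emph{exit} is a configuration with friends on the center and the siding. Swapping them leads to a new room, which depends only on the old room and on the sets of people on the two arms.

We repeatedly use the following count and its mirror image. A person with more than $R$ people above them is always on the left arm. A person with exactly $R$ people above them is never on the right arm, and is on the center only if those $R$ people fill the right arm.

\subsection{The construction}
There is one person $g$ and a person $z_F$ for each term $F$. For each bit $j$ there are seven people $a_j,b_j,p_j,q_j,r_j,s_j,t_j$ and two \emph{twins} $x_j^0,x_j^1$. When $j$ is fixed, we drop the subscript and call the twins $x$ and $y$. The following pairs are strangers, and all other pairs are friends.
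\begin{itemize}
\item For each $j$, the pairs
\[
ab,\ ax,\ ay,\ bx,\ by;\quad rs,\ rt,\ st;\quad pa,\ ps,\ pt;\quad qb,\ qr,\ qt;\quad gb,\ gq,\ gr.
\]
\item For $i\ne j$, the pairs $q_ip_j$ and $q_it_j$.
\item For each term $F$, the pair $z_Fg$; the pairs $z_Fp_j$ and $z_Ft_j$ whenever $F\notin\cF_j$; and the pair $z_Fx_i^\beta$ for each literal $\xi_i=\beta$ of $F$.
\end{itemize}
For a state $\xi$, define the words
\[
\Lambda_j=x_j^{\xi_j}\,a_j\,s_j\,p_j\,t_j,\qquad \Pi_j=q_j\,r_j\,b_j\,x_j^{1-\xi_j}.
\]
The configuration $\sigma_\xi$ has $g$ on the siding, and its word is $\Lambda_1\cdots\Lambda_m\Pi_1\cdots\Pi_m$ followed by all the $z_F$. We take $L=5m$, so the words $\Lambda_j$ fill the left arm. The room of $\sigma_\xi$ is the \emph{hub} of $\xi$.

Suppose $F\in\cF_j$ is true at $\xi$. Let $O_L$ be the concatenation of the $\Lambda_i$ with $i\ne j$, followed by $z_F$. Let $O_R$ be the concatenation of the $\Pi_i$ with $i\neq j$, followed by the $z_{F'}$ with $F'\ne F$. These words have lengths $L-4$ and $R-4$, and they do not depend on $\xi_j$.

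\begin{lemma}\label{lem_hub}
Every exit from the hub of $\xi$ has $t_j$ on the center, for some bit $j$ that can be flipped at $\xi$. For each such $j$ these exits exist, and they all lead to the room of
\begin{equation}\label{eq_entry}
O_L\;x\,a\,s\,p\,g\,q\,r\,b\,y\;O_R\qquad\text{with $t$ on the siding,}
\end{equation}
where $x=x_j^{\xi_j}$.
\end{lemma}
\begin{proof}
For every $i$ we have $t_j\prec q_i$, and the rest of $\Pi_i$ is above $q_i$. If $F\notin\cF_j$, then $t_j\prec z_F$. If $F$ is false, then $z_F$ is above a twin in some $\Pi_i$, so again $t_j\prec z_F$. Thus all $R+1$ people on the center and right arm of $\sigma_\xi$ are above $t_j$, except possibly $z_F$ for a true $F\in\cF_j$.

The friends of $g$ are the people in the words $\Lambda_j$ and the twins in the words $\Pi_j$. The latter have the whole left arm of $\sigma_\xi$ and $q_j$ below them, so they never reach the center. The first four people of $\Lambda_j$ are below $t_j$, so they do not reach it either. Finally, $t_j$ can be on the center only if some $F\in\cF_j$ is true, and then the sets on the two arms are determined. In this case the word $O_L\,x\,a\,s\,p\,t\,q\,r\,b\,y\,O_R$ orders every pair of strangers as $\sigma_\xi$ does. It is therefore an exit from the hub, and it leads to \eqref{eq_entry}.
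\end{proof}

\subsection{The rooms belonging to one bit}
Fix $j$, the bits other than $j$, and a true term $F\in\cF_j$. Let $\varphi$ be the involution
\[
x\leftrightarrow r,\qquad a\leftrightarrow t,\qquad b\leftrightarrow s.
\]
Let $c_1c_2c_3$ be an ordering of $\{x,a,b\}$ or of $\{r,s,t\}$. The \emph{local room of type $c_1c_2c_3$} is the room of
\[
O_L\;g\,q\;c_1\,c_2\,c_3\,\varphi(c_3)\,\varphi(c_1)\;y\,p\;O_R\qquad\text{with $\varphi(c_2)$ on the siding.}
\]
Either twin may play the role of $x$. The nine people between $O_L$ and $O_R$ are called \emph{local}. The room of \eqref{eq_entry} is the local room of type $xab$.

The six people $x,a,b,r,s,t$ have friendship graph $K_{3,3}$. Case I below shows that the matching $\varphi$ is invariant when they move on $\PP_2$. Its six possible values account for the six components found in \cite{Zhu}.

\begin{lemma}\label{lem_local}
Every exit from a local room either leads to a local room or reverses one of the exits in Lemma~\ref{lem_hub}. In both cases the bits other than $j$ are unchanged.
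\end{lemma}
\begin{proof}
The order on the local people is generated by the chains $c_1\prec c_2\prec c_3$ and $\varphi(c_3)\prec\varphi(c_1)$, together with those of the relations
\[
g\prec q,\qquad q\prec b,r,t,\qquad a,s,t\prec p,\qquad a,b\prec y
\]
that do not involve the person on the siding. This gives the following table.
\[
\begin{array}{c|c|c|l|l}
\text{type}&\text{other chain}&\text{siding}&\text{local, above }q&\text{local, below }p\\\hline
xab&sr&t&b\,r\,y&x\,a\,s\\
bax&rs&t&b\,a\,x\,y\,r\,s\,p&g\,q\,b\,a\,r\,s\\
xba&tr&s&b\,a\,y\,t\,r\,p&g\,q\,x\,b\,a\,t\\
abx&rt&s&b\,x\,y\,r\,t\,p&g\,q\,a\,r\,t\\
axb&st&r&b\,y\,t\,p&g\,q\,a\,s\,t\\
bxa&ts&r&b\,x\,a\,y\,t\,s\,p&g\,q\,b\,x\,a\,t\,s\\
str&xb&a&t\,r\,b\,y\,p&g\,q\,s\,t\\
rts&bx&a&r\,t\,s\,b\,x\,y\,p&g\,q\,r\,t\,s\\
tsr&xa&b&t\,s\,r\,p&g\,q\,t\,s\,x\,a\\
rst&ax&b&r\,s\,t\,p&g\,q\,r\,s\,t\,a\\
srt&ab&x&r\,t\,b\,y\,p&g\,q\,s\,r\,t\,a\\
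trs&ba&x&t\,r\,s\,b\,a\,y\,p&g\,q\,t\,r\,s\,b\,a
\end{array}
\]

Everyone in $O_L$ is below $g$, because $t_i\prec z_F\prec g$ for $i\ne j$. Everyone in $O_R$ is above both $g$ and $p$. This is immediate for $q_i$, and hence for $\Pi_i$, and for $z_{F'}$ with $F'\notin\cF_j$. The other terms $F'\ne F$ are false, so $z_{F'}$ is above a twin in some $\Pi_i$ with $i\ne j$. By the table, each person in $O_L$ therefore has $O_R$ and at least five local people above them. Likewise, each person in $O_R$ has $O_L$ and at least five local people below them. Hence $O_L$ stays on the left arm and $O_R$ stays on the right arm. In every configuration of the room, there are four local people on each arm and one on the center.

We claim that, with one exception, every exit has $g,q$ on the left arm and $p$ on the right arm. Suppose first that the type is not $xab$. Then at least four local people are above $q$, and equality holds only when the siding holds $r$ or $b$, who are strangers to $q$. So at an exit $q$ is on the left arm, and hence so is $g$. Similarly, at least four local people are below $p$, and equality holds only when the siding holds $a$, who is a stranger to $p$.

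In type $xab$, the center of an exit holds one of $g,x,a,b,y$.
\begin{itemize}
\item If it holds $g$, the local people on the right are $q,r,b,y$. This reverses an exit from a hub, and it is the exception.
\item If it holds $x$, the local people on the right are $a,b,y,p$.
\item If it holds $a$, then $b,y,p$ are on the right. If $q$ were there too, then so would $r$ be, which is one too many.
\item If it holds $b$, the local people on the left are $g,q,x,a$.
\item It cannot hold $y$, who is above $g,q,x,a,b$.
\end{itemize}
This proves the claim. Now consider an exit with $g,q$ on the left and $p$ on the right.

\textbf{Case I: $y$ is on the right arm.} The five people in the two chains then occupy two places on each arm and the center. The center holds a friend of $\varphi(c_2)$, so it holds some $c_i$. Exactly $3-i$ members of the chain $\varphi(c_3)\prec\varphi(c_1)$ are to its left. After the swap, the three people $\varphi(c_1),\varphi(c_2),\varphi(c_3)$ appear in the order
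\[
\varphi(c_3)\varphi(c_1)\varphi(c_2),\qquad\varphi(c_3)\varphi(c_2)\varphi(c_1),\qquad\text{or}\qquad\varphi(c_2)\varphi(c_3)\varphi(c_1),
\]
for $i=1,2,3$ respectively. In each case, applying $\varphi$ to the middle letter gives the new person $c_i$ on the siding. Applying it to the last and first letters gives the two remaining people among $c_1,c_2,c_3$, in order. The person leaving the siding lands to the right of $O_L,g,q$ and to the left of $y,p,O_R$. So we have reached the local room of the displayed type.

\textbf{Case II: $x$ is on the right arm and $y$ is not.} Those of $a,b$ who are on the path precede $y$, so they precede both twins. The room is therefore unchanged by exchanging the names of the twins, and we are in Case I.

\textbf{Case III: neither twin is on the right arm.} Then neither $a$ nor $b$ is on the right arm, so the local people there are $r,s,t,p$. The center and the siding hold two of $a,b,x,y$. The only friends among these four are the twins. Swapping them gives the local room of the same type with the roles of the twins exchanged.
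\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_path}]
Assign the state $\xi$ to the hub of $\xi$. To a local room for bit $j$, assign the state with $\xi_j=0$ and the given other bits. By Lemmas~\ref{lem_hub} and \ref{lem_local}, the hubs and local rooms form a union of components, and each swap changes the assigned state by at most one flip. This proves (ii).

For (i), pass from $\sigma_\xi$ to \eqref{eq_entry}. Omitting $O_L$ and $O_R$, this room contains the word $g\,q\,s\,r\,x\,a\,b\,y\,p$. Swap $x$ with $t$, rearrange the path into $g\,q\,a\,b\,y\,s\,r\,t\,p$, and swap $y$ with $x$. Now undo the steps before this last swap, with the roles of the twins exchanged. This leads to the hub in which bit $j$ is flipped.
\end{proof}

\section{Reachability for double brooms}\label{sec_double}
Let $Y$ consist of adjacent vertices $A$ and $B$, some \emph{red} leaves at $A$, and some \emph{blue} leaves at $B$. Color a position red if it holds $A$ or a red leaf, and blue otherwise. Then $A$ and $B$ move freely within their monochromatic components without changing the coloring. The only other swap is an \emph{exchange} of $A$ and $B$, which exchanges the colors of their two positions. The ladders below act as toggles, in the spirit of \cite{DGLR}.

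\begin{proposition}\label{prop_double}
Every guarded system on $m$ bits has a simulation in which $Y$ has this form and $O(m)$ vertices. Property (ii) holds even if the red leaves in $\sigma_\eta$ are permuted.
\end{proposition}
\begin{proof}
The graph $X$ has two vertices $o$ and $o'$. Suppose that bit $j$ occurs in $w$ literals in total, and put $h=4w+3$. For this bit we add a vertex $\alpha_j$ and a \emph{ladder} with vertices $u_1,\dots,u_h,v_1,\dots,v_h$. Join $u_i$ to $v_{i'}$ whenever $|i-i'|\le1$. Join $\alpha_j$ to $u_1$ and $v_h$, and join $o'$ to $v_1$ and $u_h$.

Give each of the $w$ literals its own index $i\in\{4,8,\dots,4w\}$. Its \emph{tap} is $u_i$ if the literal is $\xi_j=0$, and $v_i$ if it is $\xi_j=1$. For each term in $\cF_j$, add a \emph{term path} from $o$ to $\alpha_j$ through the taps of its literals, with a new vertex before, between, and after these taps.

The vertex $o'$ is blue, and all other vertices outside the ladders are red. A ladder is in \emph{phase} $f\in\{0,\dots,h\}$ if its red vertices are $v_1,\dots,v_f,u_{f+1},\dots,u_h$. Phases $0$ and $h$ represent the values $0$ and $1$. In these two phases no edge of the ladder is monochromatic, and a tap is red exactly when its literal is true. So, if all ladders are in these phases, $\alpha_j$ lies in the red component of $o$ exactly when bit $j$ can be flipped.

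Suppose $A$ is on $\alpha_j$, $B$ is on $o'$, and ladder $j$ is in phase $0$. For $i=1,\dots,h$ in turn, move $A$ to $u_i$, move $B$ to $v_i$, and exchange them. Then move $A$ to $\alpha_j$ and $B$ to $o'$. This \emph{sweep} puts the ladder in phase $h$, and its net effect is a fixed permutation of the people on the ladder.

Let $\sigma_0$ be any configuration with $A$ on $o$, $B$ on $o'$, and all ladders in phase $0$. Obtain $\sigma_\xi$ by applying this permutation to each ladder with $\xi_j=1$. If a term in $\cF_j$ is true, we can move $A$ along its term path, perform the sweep or its reverse, and move $A$ back. The term path avoids ladder $j$, so everything outside that ladder is restored. This proves (i).

For (ii), consider configurations of two kinds, colored as above outside the ladders.
\begin{itemize}
\item \emph{Resting:} every ladder is in its first or last phase, $A$ is in the red component of $o$, and $B$ is in the blue component of $o'$.
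\item \emph{Busy:} exactly one ladder $j$ is in a phase $0<f<h$, and the other ladders represent values that satisfy a term in $\cF_j$. Moreover, $A$ is in the red component of $v_f$, and $B$ is in the blue component $\{u_f,v_{f+1}\}$.
\end{itemize}
We show that an exchange from either kind again gives one of these kinds.

In a resting configuration, any exchange involves a vertex of some ladder $j$. By the symmetry $u_i\leftrightarrow v_{h+1-i}$, assume that this ladder is in phase $0$. The blue component of $o'$ meets it only in $v_1$. The red neighbors of $o'$ and $v_1$ in the ladder are $u_1,u_2,u_h$. The last two have no red neighbor, so $A$ is on neither. Hence the exchange is across $u_1v_1$. It requires $\alpha_j$ to be in the red component of $o$, so a term in $\cF_j$ is true. The result is busy, with $f=1$.

In a busy configuration, if neither $v_f$ nor $u_{f+1}$ is a tap, then the red component of $A$ is $\{v_f,u_{f+1}\}$. Otherwise $3\le f\le h-3$, and no other vertex with index between $f-1$ and $f+2$ is a tap. In that case the red neighbors of $\{u_f,v_{f+1}\}$ are $v_{f-1},v_f,u_{f+1},u_{f+2}$, and the first and last of these have no red neighbor. Either way, an exchange is across $u_fv_f$ or $u_{f+1}v_{f+1}$, and it changes $f$ by one. The result is busy unless the new phase is $0$ or $h$. Then $A$ is next to $\alpha_j$ and $B$ is next to $o'$, so the result is resting.

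Declare bit $j$ to be $1$ exactly when its ladder is in the last phase. Each swap changes this state by at most one flip, and the state depends only on the coloring. This proves (ii).
\end{proof}

Next we lengthen the central edge. Write $\sigma\approx\tau$ if $\sigma\sim\tau$ holds after some permutation of the red leaves in $\tau$.

\begin{lemma}\label{lem_subdivide}
Let $X,Y$ have $n$ vertices. Suppose the neighbors of $A\in V(Y)$ are some red leaves and one other vertex $B$. Let $Y'$ be obtained by subdividing $AB$ with a vertex $A'$ and adding $2n$ red leaves at $A$. In polynomial time one can construct a graph $X'$ and a map $\sigma\mapsto\sigma'$ from $\FS(X,Y)$ to $\FS(X',Y')$ such that
\[
\sigma\sim\tau\implies\sigma'\sim\tau',\qquad\sigma'\approx\tau'\implies\sigma\approx\tau.
\]
\end{lemma}
\begin{proof}
Add a vertex $z$ to $X$. For each $v\in V(X)$, add two adjacent vertices $v',v''$, each joined to $v$ and $z$. To obtain $\sigma'$ from $\sigma$, replace $A$ by $A'$, put $A$ on $z$, and put a fixed new leaf on each $v'$ and $v''$.

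For the first implication, it suffices to imitate a swap of $A$, standing on $v$, with a red leaf $\lambda$ on a neighbor $w$. By Theorem~\ref{thm_wilson}, applied to $\{z,w,w',w''\}$, we can put $\lambda$ on $w'$ and return $A$ to $z$. Move $A$ along $z,w',w$, swap it with $A'$, and move it along $v,v',z$. Now $A'$ is on $w$, and $w',w''$ hold their two original leaves. The vertices $v,v',v''$ hold $\lambda$ and the two original leaves of $v',v''$. We can sort these leaves using the triangle $\{z,w',w''\}$ and the set $\{z,v,v',v''\}$.

For the second implication, regard the red leaves as indistinguishable. Call a person \emph{foreign} if they are not $A$, $A'$, or a red leaf. The \emph{leader} is $A'$, unless $A'$ is on $z$, in which case it is $A$. If the leader is on $v$, $v'$, or $v''$, call $v$ the \emph{anchor}. We claim that along any walk from $\sigma'$, all foreign people remain on $V(X)$ and off the anchor. While this holds, we project to $\FS(X,Y)$ by keeping the foreign people in place, putting $A$ on the anchor, and putting red leaves elsewhere.

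A swap of two foreign people projects to itself. A swap of two non-foreign people either fixes the anchor or moves it along an edge of $X$ to a vertex with no foreign person. (Swapping $A$ and $A'$ across an edge at $z$ does not change the position of the leader.) Finally, suppose $A'$ swaps with $B$. Since $B$ is on $V(X)$ and off the anchor, $A'$ is also on $V(X)$, and the swap projects to a swap of $A$ and $B$. So the claim persists, and the walk projects to a walk.
\end{proof}

\section{Reachability for subdivided stars}\label{sec_spider}
\begin{proposition}\label{prop_spider}
Every guarded system on $m$ bits has a simulation in which $Y$ is a subtree of $\Sp_k$ with $k=O(m)$.
\end{proposition}
\begin{proof}
Call the center of $Y$ the \emph{blank}, its neighbors \emph{tiles}, and the vertices at distance two from it \emph{walls}. The only friend of a wall is a tile, called its \emph{key}.

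The graph $X$ has a vertex $o$. Suppose that bit $j$ occurs in $w$ literals, and put $h_j=4w+4$. Add a cycle $Z_j$ consisting of a vertex $\alpha_j$ and $h_j$ further vertices, numbered consecutively modulo $h_j$. For each term in $\cF_j$, add a term path from $o$ to $\alpha_j$ with one internal vertex, called a \emph{door}, for each literal. Join the door $d$ of a literal $\xi_i=\beta$ to a vertex $\pi(d)$ of $Z_i$. Choose the vertices $\pi(d)$ to be distinct, with numbers divisible by $4$.

For $\rho\in\prod_j\mathbb Z/h_j\mathbb Z$, define a configuration $\tau_\rho$ as follows. The blank is on $o$, each door holds its own wall, and each $\alpha_j$ holds a fixed tile. The tile named $(j,c)$ is on vertex $c+\rho_j$ of $Z_j$. For a door $d$ as above, the key of its wall is $(i,\pi(d)-2\beta)$. These keys are distinct. Say that $d$ is \emph{unlocked} by $\rho$ if $\rho_i=2\beta$, that is, if its key is on $\pi(d)$. Set $\sigma_\xi=\tau_{2\xi}$.

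Let $D$ be a set of doors unlocked by $\rho$. Starting from $\tau_\rho$, swap the wall of each door in $D$ with its key. Then move the blank along a simple path $P$ from $o$ that avoids the walls. Call the result $\tau(\rho,D,P)$.

Taking the blank once around $Z_j$ from $\alpha_j$ changes $\rho_j$ by $\pm1$, according to the direction. To prove (i), open the doors of a true term in $\cF_j$ and move the blank to $\alpha_j$. Take it twice around $Z_j$, move it back, and close the doors.

For (ii), we show that every swap from $\tau(\rho,D,P)$ gives a configuration of the same form. Moreover, at most one coordinate $\rho_j$ changes, and this happens only if all the doors of some term in $\cF_j$ are unlocked. This suffices: declare $\xi_i=1$ exactly when $\rho_i=2$, and note that the literal of every unlocked door is then true.

\emph{Moves of the blank.} Every edge $d\,\pi(d)$ has a wall at one end, and at most one term path to $\alpha_j$ is free of walls. So the only cycles that avoid the walls are among the $Z_j$. Also, $P$ can reach $Z_j$ only through $\alpha_j$, by way of a term path with all its doors in $D$. A move of the blank therefore extends $P$, shortens $P$, or completes a tour of a wall-free $Z_j$ at $\alpha_j$. In the last case $\rho_j$ changes by $\pm1$ and $P$ is cut back to $\alpha_j$. No door in $D$ tests bit $j$, so the doors in $D$ remain unlocked.

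\emph{Moves of a wall.} Consider the wall of a door $d$ that tests bit $i$. Suppose $d\in D$, so the wall is on $\pi(d)$. If $d\notin P$, the swap removes $d$ from $D$. If $d\in P$, the key is on the preceding vertex of $P$, which is not adjacent to $\pi(d)$, so there is no swap.

Suppose instead that $d\notin D$. The key is on $Z_i$, so it must be on $\pi(d)$ for the swap to occur. If the motion along $P$ did not displace it, then $d$ is unlocked and the swap adds $d$ to $D$. Otherwise $P$ ends inside $Z_i$, and completing the tour would change $\rho_i$ to $2\beta$. Then $\rho_i$ is odd, so $Z_i$ has no wall. The same configuration is thus described by $\rho_i=2\beta$ and a path that goes the other way around $Z_i$. In this description the key is not displaced, and the previous case applies. The change of $\rho_i$ is permitted because $P$ passes through $\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pspace}]
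The trees in Propositions~\ref{prop_path}, \ref{prop_double}, and \ref{prop_spider} are induced subgraphs of $\PP_k$, $\DB_{k,1}$, and $\Sp_k$ respectively, with $k=O(m)$. Both assertions for these families follow from Lemmas~\ref{lem_induced} and \ref{lem_guarded}. For $\DB_{k,\ell}$, apply Lemma~\ref{lem_subdivide} a total of $\ell-1$ times to the simulation in Proposition~\ref{prop_double}, and then use Lemma~\ref{lem_induced}.
\end{proof}

\section{Reachability for brooms}\label{sec_broom}
In this section the positions form a path on $e$ vertices, called the handle, with some leaves attached at one end. Let $G$ be the friendship graph. The \emph{stack} of a configuration is the sequence of people on the handle, listed towards the leaves. A stack changes in two ways: two consecutive entries that are friends are swapped, or the last entry is replaced by a friend outside the stack. Every such move can be realized, however the leaves are occupied. We write $S\sim S'$ if two stacks are connected by these moves.

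For $U\subset V(G)$ with $|U|<e$, let $S-U$ consist of the first $e-|U|$ entries of $S$ that are not in $U$. This is a stack in $G-U$.

\begin{lemma}\label{lem_projection}
If $S\sim S'$ in $G$, then $S-U\sim S'-U$ in $G-U$.
\end{lemma}
\begin{proof}
It suffices to treat $U=\{u\}$ and a single move. If the move involves $u$, then $S-U=S'-U$. If $u$ is in the stack and is not involved, the same move can be made in $S-U$. Suppose $u$ is in neither stack, so that we delete the last entry. A replacement then has no effect, a swap of the last two entries becomes a replacement, and any other swap remains a swap.
\end{proof}

Fix $S$. For $|U|<e$, let $W(U)$ be the set of first entries of the stacks in $G-U$ that are equivalent to $S-U$.

\begin{lemma}\label{lem_W}
The following hold for sets $U,U'$ of size less than $e$.
\begin{enumerate}
\item $W(U)$ induces a connected subgraph of $G-U$, and it contains the first entry of $S$ outside $U$.
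\item If $U\subset U'$, then $W(U)\setminus U'\subset W(U')$.
\item Let $w\notin U$ be a neighbor of $v\in W(U)$. If $|U|=e-1$ or $w\in W(U\cup\{v\})$, then $w\in W(U)$.
\item If $v_i\in W(\{v_1,\dots,v_{i-1}\})$ for all $i\in[e]$, then $S\sim(v_1,\dots,v_e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A first entry can only be replaced by a friend, which gives (1). Part (2) follows from Lemma~\ref{lem_projection}. Part (3) is immediate if $|U|=e-1$. Otherwise take a stack equivalent to $S-U$ that begins with $v$. By Lemma~\ref{lem_projection}, its remaining entries are equivalent to $S-(U\cup\{v\})$. Moves on those entries in $G-(U\cup\{v\})$ can be made with $v$ held in front. So we can bring $w$ to the second place and swap it with $v$, which proves (3). The same observation lets us fix $v_1,v_2,\dots$ in turn, which proves (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_broom}]
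Let $\Phi$ be a 3-CNF formula in $N\ge3$ variables, with three distinct variables in each clause. Put $e=2N+2$. The graph $G$ contains two disjoint cliques $Q$ and $Q'$. The positive literals are vertices of $Q$, the negative literals are vertices of $Q'$, and each literal is joined to its negation. These are the only edges between the cliques.

For each clause, add $e$ \emph{clause vertices} outside the cliques. Each is joined to a new vertex of $Q$ and a new vertex of $Q'$, called its \emph{private neighbors}. It is also joined to all the literals except the negations of the three literals of the clause. Finally, $Q$ and $Q'$ each have $e$ further vertices, which form stacks $S$ and $S'$ respectively.

Identify an assignment with its set $U_0$ of true literals. If $c$ is a clause vertex whose clause has $f$ false literals, then
\begin{equation}\label{eq_count}
|U_0\cup N_G(c)|=2N-1+f.
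\end{equation}
This is less than $e$ if the clause is satisfied, and it equals $e$ otherwise. We claim that $S\sim S'$ if and only if $\Phi$ is unsatisfiable.

Suppose that $U_0$ satisfies $\Phi$ and that $S\sim S'$. Then $W(U_0)$ meets both cliques. It is connected, and $U_0$ meets every edge between the cliques, so it contains a clause vertex $c$. The set $U'=U_0\cup N_G(c)$ has size less than $e$. By Lemma~\ref{lem_W}, the connected set $W(U')$ contains both $c$ and a vertex of $Q$. But $c$ is isolated in $G-U'$, a contradiction.

Now suppose $\Phi$ is unsatisfiable. Parts (1) and (3) of Lemma~\ref{lem_W} give $Q\setminus U\subset W(U)$, by downward induction on $|U|$. We prove $Q'\setminus U\subset W(U)$ by a second downward induction. By the inductive hypothesis and (3), any vertex of $Q'\setminus U$ with a neighbor in $W(U)$ lies in $W(U)$. Since $Q'$ is a clique, it suffices to find one such vertex.

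If $U$ misses both literals of some variable, the negative literal will do. Otherwise $U$ contains an assignment $U_0$, which falsifies some clause. Among the $e$ vertices of this clause, choose $c$ so that $c$ and its private neighbors avoid $U$.

We first show that $c\in W(U')$ whenever $U\subsetneq U'$, $c\notin U'$, and $|U'|<e$. By \eqref{eq_count}, $c$ has a neighbor $v\notin U'$. This neighbor lies in $Q\cup Q'$, so $v\in W(U')$ by the inductive hypothesis. The assertion follows from (3) by downward induction on $|U'|$. Applying (3) once more, with the private neighbor of $c$ in $Q$, gives $c\in W(U)$. Its private neighbor in $Q'$ is the vertex we need. This completes the induction, and (4) gives $S\sim S'$.

Let $\sigma$ and $\tau$ be any configurations with stacks $S$ and $S'$. If $\sigma\sim\tau$, then $S\sim S'$. Conversely, suppose $S\sim S'$. Then $\sigma$ is connected to a configuration with stack $S'$. The leaves and their common neighbor form a star, occupied by all of $G$ except the first $e-1$ entries of $S'$. These people induce a biconnected graph with more than seven vertices that contains a triangle. By Theorem~\ref{thm_wilson} they can be rearranged arbitrarily, so $\sigma\sim\tau$. Lemma~\ref{lem_induced} now transfers the reduction to $\Br_k$ with $k=|V(G)|$.
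\end{proof}

\section{The proof of Theorem~\ref{thm_main}}\label{sec_main}
\begin{lemma}\label{lem_structure}
For all $k,k'\ge2$ there is a $K$ with the following property. If a connected graph $Y$ has none of $\PP_k$, $\Sp_k$, $\Br_k$, $\DB_{k',1},\dots,\DB_{k',2k}$ as a subgraph, then $Y$ is a cycle, a $K$-near-star, or a $K$-near-path.
\end{lemma}
\begin{proof}
A connected graph with at most $K$ vertices is a $K$-near-star, so we may assume that $Y$ is large.

\textbf{Case I: $Y$ has no path on $2k$ vertices.} Extend a maximum matching $M$ to a spanning tree. The non-leaf vertices of this tree form a subtree with at least $|M|$ vertices. Since $Y$ has no $\Sp_k$, this subtree has maximum degree less than $k$, so it has at most $k^{2k}$ vertices. Thus the ends of $M$ form a vertex cover $C$ of size at most $2k^{2k}$.

Two vertices of degree at least $2k+2k'$, together with a path between them, would give some $\DB_{k',\ell}$ with $\ell<2k$. So, if $v$ has maximum degree, the set $C\cup N_Y(C\setminus\{v\})$ has bounded size. Every vertex outside this set is a leaf at $v$.

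\textbf{Case II: $Y$ has a path on $2k$ vertices.} Every vertex is then an end of a path on $k$ vertices. Since $Y$ has no $\Br_k$, all degrees are less than $2k$. As $Y$ is large, a longest path $v_1,\dots,v_N$ has $N>6k$. Let $P$ be the subpath $v_{2k+1},\dots,v_{N-2k}$.

Suppose that $v_i\in P$ has a third neighbor. If it is not among $v_{i-k},\dots,v_{i+k}$, we obtain $\PP_k$. Otherwise we may assume it is $v_j$ with $i+2\le j\le i+k$. Then $v_{i-k},\dots,v_i,v_j,\dots,v_{j+k-1}$ and the leaf $v_{i+1}$ form $\PP_k$. So all vertices of $P$ have degree $2$.

Every vertex of $Y-P$ is therefore joined within $Y-P$ to $v_{2k}$ or $v_{N-2k+1}$. Such a path has fewer than $4k$ edges, since it can be extended along $P$. Hence $Y-P$ has bounded size. If $v_{2k}$ and $v_{N-2k+1}$ lie in different components of $Y-P$, then $Y$ is a near-path. Otherwise, a shortest path between them in $Y-P$ completes $P$ to an induced cycle with more than $2k$ vertices. A neighbor outside this cycle would give $\PP_k$, so $Y$ is the cycle.
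\end{proof}

The algorithms below use standard ideas. For cycles, compare the description of the components in \cite{DK}.

\begin{lemma}\label{lem_algorithms}
For fixed $K$, reachability can be decided in polynomial time when every component of $Y$ is a path, a cycle, or a $K$-near-star.
\end{lemma}
\begin{proof}
The people in a component of $Y$ always occupy the same set of positions, so we may assume that $Y$ is connected. Paths are handled by Lemma~\ref{lem_path}.

For a near-star, let $\Gamma$ be the symmetric group on the leaves at its distinguished vertex. It acts freely on $\FS(X,Y)$ by relabeling, and the quotient graph has at most $n^K$ vertices. Take a spanning tree of the component of the quotient containing the image of $\sigma$, and lift it starting from $\sigma$. Each edge of this component lifts to an edge from the lifted tree to its translate by an element of $\Gamma$. These elements generate the stabilizer of the component of $\sigma$. So $\sigma\sim\tau$ exactly when $\tau$ is the translate of a vertex of the lifted tree by an element of this subgroup. Membership in a permutation group can be tested in polynomial time \cite{FHL}.

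For a cycle, take the positions to be $\mathbb Z/n\mathbb Z$. Let $f_0(v)$ be an integer representing the position of $v$ in $\sigma$. We claim that $\sigma\sim\tau$ if and only if the positions in $\tau$ have integer representatives $f(v)$ such that $\sum_vf(v)=\sum_vf_0(v)$ and
\[
\Big\lfloor\frac{f(u)-f(v)}n\Big\rfloor=\Big\lfloor\frac{f_0(u)-f_0(v)}n\Big\rfloor\qquad\text{for all strangers }u,v.
\]
These quantities are preserved when a swap changes two representatives by $+1$ and $-1$. Conversely, suppose $d=f-f_0$ is nonzero. It is then nonconstant, so some $u$ is immediately followed on the cycle by some $v$ with $d(u)>d(v)$. Since $f_0(u)-f_0(v)\equiv-1\pmod n$, the two floors differ, so $u$ and $v$ are friends. Since $f(u)\not\equiv f(v)$, we have $d(u)-d(v)\ge2$. Swapping them decreases $\sum_vd(v)^2$, and the claim follows by induction.

If the floor conditions are consistent, they determine $f$ on each component of the graph of strangers up to adding a multiple of $n$. The condition on the sum is then a single linear Diophantine equation.
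\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Parts (1) and (2) follow from Theorems~\ref{thm_pspace} and \ref{thm_broom}. In the remaining case, choose $k$ so that $\cC$ omits $\PP_k$, $\Sp_k$, and $\Br_k$. Then choose $k'$ so that it omits $\DB_{k',\ell}$ for all $\ell\le2k$. Lemma~\ref{lem_structure} gives (3). The last statement is Lemma~\ref{lem_algorithms}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_dichotomy}]
In (1), the class omits some broom, and its $K$-near-paths have bounded order. So the result follows from Theorem~\ref{thm_main}.

In (2), paths and cycles are covered by Lemma~\ref{lem_algorithms}. If $H$ has a vertex of degree at least $3$, then subdividing every edge $k+1$ times creates an induced $\PP_k$. Now apply Theorem~\ref{thm_pspace} and Lemma~\ref{lem_induced}.

In (3), the class contains every $\PP_k$ or every $\DB_{k,1}$, unless $H$ is a subgraph of a member of each family. In that case $H$ is a tree with at most three leaves and diameter at most three, so it is a subgraph of the chair. Consider a connected graph with no chair and at least five vertices. A vertex of degree at least $3$ must be adjacent to all the others, and its neighbors must be pairwise nonadjacent. So the graph is a path, a cycle, or a star, and Lemma~\ref{lem_algorithms} applies.
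\end{proof}

\section{Concluding remarks and future directions}\label{sec_conclusion}
By Lemma~\ref{lem_induced}, our hardness results pass to many classes that are not closed under taking subgraphs. For example, reachability is PSPACE-complete for the stopwatch graphs of \cite{BK,Zhu}, which consist of a cycle and one leaf.

The only subgraph-closed classes whose tractability Theorem~\ref{thm_main} leaves undecided are those in part (3) that contain arbitrarily large near-paths other than paths.

\begin{question}
Attach two fixed graphs to the ends of a path of varying length. For which choices can reachability be decided in polynomial time?
\end{question}

For brooms, our lower and upper bounds do not match. Lemma~\ref{lem_projection} suggests that a failure of reachability might always have a short certificate.

\begin{question}
Does $\Reach(\{\Br_k\}_{k\ge1})$ lie in coNP?
\end{question}

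\end{document}
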